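\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Schauder estimates for L\'evy generators]{An elementary proof of Schauder estimates for equations associated with L\'evy generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	A theorem of K\"uhn turns a gradient estimate for the transition density of a L\'evy process into Schauder estimates for the equation $Af+\varrho f=g$, where $A$ is the generator of the process. We give a short and elementary proof of the full theorem. It applies the gradient estimate, at a single time, to an iterated difference of $f$ and compares the step sizes $h$ and $2h$. All H\"older--Zygmund exponents, integer or not, and all $\varrho\in\R$ are treated at once. The proof needs no resolvents, no estimates for higher derivatives of the density, no interpolation theory and no equivalence of norms. The resulting constant is explicit.
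\end{abstract}
\maketitle

\section{Introduction} \label{intro}

Consider a L\'evy process $(X_t)_{t\geq0}$ in $\R^d$ with L\'evy triplet $(b,Q,\nu)$. Its infinitesimal generator $(A,\mc{D}(A))$ acts on test functions as the integro-differential operator
\begin{equation*}
	Af(x)=b\cdot\nabla f(x)+\frac12\tr(Q\nabla^2f(x))+\int_{y\neq0}\big(f(x+y)-f(x)-y\cdot\nabla f(x)\mathbf{1}_{\{|y|<1\}}\big)\,\nu(dy).
\end{equation*}
This note is about solutions $f\in\mc{D}(A)$ of
\begin{equation}
	Af+\varrho f=g, \label{equation}
\end{equation}
where $\varrho$ is a real number. If $A$ behaves like an elliptic operator of order $\alpha$, then $f$ should have $\alpha$ more derivatives than $g$. Schauder estimates make this precise in the scale of H\"older--Zygmund spaces $\mc{C}_b^{\gamma}(\R^d)$, which are defined in Section~\ref{def}.

For $\nu=0$ such estimates are classical, see \cite{gilbarg}. In the non-local case they were proved by Bass \cite{bass} for stable-like operators, by Ros-Oton \& Serra \cite{ros-oton} for symmetric stable operators, and by Bae \& Kassmann \cite{bae} in generalized H\"older spaces. K\"uhn \cite{kuehn} found that a gradient estimate for the transition density $p_t$ suffices, whatever the form of $\nu$. Her proof extends the gradient estimate to large times, deduces bounds for the third derivatives of $p_t$, and splits the time integral defining the resolvent. This settles the case of bounded $g$, by means of a theorem on equivalent norms in $\mc{C}_b^\gamma(\R^d)$. Smoother $g$ are reached by identifying these spaces as real interpolation spaces, and general $\varrho$ by a bootstrap argument; the two results on function spaces come from \cite[Section 2.7.2]{triebel}. Lunardi \& R\"ockner \cite{lunardi-roeckner} proved closely related theorems for generalized Mehler semigroups on Banach spaces, also through the resolvent, higher derivatives of the semigroup and interpolation techniques. For stable operators there are further methods, based on semigroup characterizations of H\"older spaces or on Littlewood--Paley decompositions, see e.\,g.\ \cite{stinga} and \cite{li-zhao}.

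Our approach works directly with the difference $u=\Delta_h^nf$ which appears in the definition of the norm of $\mc{C}_b^{\gamma}(\R^d)$; here $n>\gamma$. It rests on two observations. First, $2^{-n}\Delta_{2h}^nf$ is an average of translates of $u$ by vectors of length at most $n|h|$. Second, $u$ solves \eqref{equation} with right-hand side $\Delta_h^ng$, and so the gradient estimate shows that $u$ changes little under these translations. Together, they give for any $\eps>0$ and all small $h$
\begin{equation*}
	(1-2\eps)\|\Delta_h^nf\|_\infty\leq2^{-n}\|\Delta_{2h}^nf\|_\infty+C_\eps|h|^\alpha\|\Delta_h^ng\|_\infty.
\end{equation*}
Since $2^{-n}<2^{-\gamma}$, this inequality passes a bound of order $|h|^\gamma$ from step size $2h$ down to step size $h$. In this way we obtain K\"uhn's result \cite[Theorem 1.1]{kuehn}, which reads as follows.

\begin{thm} \label{main}
	Suppose that the characteristic exponent $\psi$ of a L\'evy process with generator $(A,\mc{D}(A))$ obeys the Hartman--Wintner condition
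	\begin{equation}
		\lim_{|\xi|\to\infty}\frac{\re\psi(\xi)}{\log|\xi|}=\infty, \label{hw} \tag{HW}
	\end{equation}
	and that, for some $M,T>0$ and $\alpha\in(0,2]$, its transition density obeys
	\begin{equation}
		\int_{\R^d}|\nabla p_t(x)|\,dx\leq Mt^{-1/\alpha},\qquad 0<t\leq T. \label{gradient}
	\end{equation}
	Let $\delta\geq0$ and $\varrho\in\R$. Then every $f\in\mc{D}(A)$ with $g:=Af+\varrho f\in\mc{C}_b^\delta(\R^d)$ belongs to $\mc{C}_b^{\alpha+\delta}(\R^d)$, and
	\begin{equation}
		\|f\|_{\mc{C}_b^{\alpha+\delta}(\R^d)}\leq L\big(\|g\|_{\mc{C}_b^\delta(\R^d)}+\|f\|_\infty\big), \label{schauder}
	\end{equation}
	where $L<\infty$ depends only on $\varrho$, $\delta$, $\alpha$, $M$ and $T$. Moreover, $\mc{D}(A)\subseteq\mc{C}_\infty^\alpha(\R^d)$.
\end{thm}

\begin{rem}
	\begin{enumerate}
		\item A formula for $L$ is given in \eqref{constant}. The dimension enters only through $M$ and $T$.
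		\item The proof relies on the fact that $A$ commutes with translations. It does not cover the Ornstein--Uhlenbeck operators of \cite{lunardi-roeckner} or the variable coefficients allowed in \cite{bae,bass,li-zhao}.
	\end{enumerate}
\end{rem}

The individual ingredients are known. The decomposition $u=(u-P_tu)+P_tu$, with $P_t$ the semigroup, is the usual route to inequalities of Landau type; for its role in describing domains of generators by interpolation, compare Lunardi \cite{lunardi}. The comparison of $\Delta_{2h}^n$ with $2^n\Delta_h^n$ is borrowed from the standard proof of Marchaud's inequality, see \cite{marchaud} and \cite[Chapter 2, \S8]{devore}. The time scale $t\approx|h|^\alpha$ is the one used in \cite{kuehn}. For differential operators, Brandt \cite{brandt} derived Schauder estimates from bounds for finite differences, using the maximum principle, and the absorption of a small multiple of the unknown quantity is familiar from, e.\,g., Simon \cite{simon}. Our contribution is to insert the first-order Landau-type inequality into Marchaud's identity, which closes the estimate without any further input.

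After fixing the notation in Section~\ref{def}, we prove Theorem~\ref{main} in Section~\ref{proof}. Section~\ref{examples}, which is not needed for the proof, evaluates the constant $M$ for subordinated Brownian motions.

\section{Basic definitions and notation} \label{def}

We use the same spaces and norms as \cite{kuehn}. The Euclidean norm is $|\cdot|$, the supremum norm is $\|\cdot\|_\infty$, and $\lfloor\gamma\rfloor$ is the integer part of $\gamma\geq0$. For $h\in\R^d$ let
\begin{equation*}
	\tau_hf(x):=f(x+h),\qquad\Delta_h:=\tau_h-\id,\qquad\Delta_h^n:=(\tau_h-\id)^n.
\end{equation*}
These operators commute with each other, and $\|\Delta_hf\|_\infty\leq2\|f\|_\infty$.

\emph{Function spaces:} We write $C_b(\R^d)$ for the bounded continuous functions, $C_\infty(\R^d)$ for those which tend to zero at infinity, and $C_\infty^1(\R^d)$ for the functions which belong to $C_\infty(\R^d)$ together with their first partial derivatives. Given $\gamma\geq0$, the H\"older--Zygmund space $\mc{C}_b^\gamma(\R^d)$ consists of all $f\in C_b(\R^d)$ for which
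\begin{equation*}
	\|f\|_{\mc{C}_b^\gamma(\R^d)}:=\|f\|_\infty+[f]_\gamma<\infty,\qquad\text{where}\quad[f]_\gamma:=\sup_{h\neq0}\frac{\|\Delta_h^{\lfloor\gamma\rfloor+1}f\|_\infty}{|h|^\gamma}.
\end{equation*}
The space $\mc{C}_\infty^\alpha(\R^d)$ is $\mc{C}_b^\alpha(\R^d)\cap C_\infty(\R^d)$ if $\alpha\in(0,1]$, and $\mc{C}_b^\alpha(\R^d)\cap C_\infty^1(\R^d)$ if $\alpha\in(1,2]$.

\emph{L\'evy processes:} The characteristic exponent is given by $\E e^{i\xi\cdot X_t}=e^{-t\psi(\xi)}$. Under \eqref{hw} the function $|\xi|^ke^{-t\psi(\xi)}$ is integrable for all $k\geq0$ and $t>0$, so $X_t$ has a smooth density $p_t$ by Fourier inversion. We need two textbook facts. The operators $P_tu(x):=\E u(x+X_t)$ form a strongly continuous contraction semigroup on $C_\infty(\R^d)$, see \cite[Theorem 31.5]{sato}. Its generator $Au:=\lim_{t\to0}t^{-1}(P_tu-u)$, defined on the set $\mc{D}(A)$ of all $u\in C_\infty(\R^d)$ for which the limit exists uniformly, satisfies
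\begin{equation}
	P_tu-u=\int_0^tP_sAu\,ds,\qquad u\in\mc{D}(A),\ t\geq0, \label{dynkin}
\end{equation}
see \cite[Lemma II.1.3]{engel}. Since $\tau_h$ is an isometry of $C_\infty(\R^d)$ which commutes with $P_t$, it maps $\mc{D}(A)$ into itself and commutes with $A$. The same is then true for $\Delta_h^n$.

\section{Proof of Theorem~\ref{main}} \label{proof}

We begin by rewriting the gradient estimate as a bound for first differences.

\begin{lem} \label{landau}
	Assume \eqref{hw} and \eqref{gradient}, and let $0<t\leq T$.
	\begin{enumerate}
		\item If $u\in C_\infty(\R^d)$, then $P_tu\in C_\infty^1(\R^d)$ and $\|\nabla P_tu\|_\infty\leq Mt^{-1/\alpha}\|u\|_\infty$.
		\item If $u\in\mc{D}(A)$ and $y\in\R^d$, then
		\begin{equation}
			\|\Delta_yu\|_\infty\leq2t\|Au\|_\infty+M|y|t^{-1/\alpha}\|u\|_\infty. \label{first}
		\end{equation}
	\end{enumerate}
\end{lem}

\begin{proof}
	(i) Put $G(x):=-\int u(x+z)\nabla p_t(z)\,dz$. Then $|G|\leq Mt^{-1/\alpha}\|u\|_\infty$, and by dominated convergence $G$ is continuous and vanishes at infinity. Fubini's theorem gives
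	\begin{equation*}
		\Delta_yP_tu(x)=\int_{\R^d}u(x+z)\big(p_t(z-y)-p_t(z)\big)\,dz=\int_0^1y\cdot G(x+sy)\,ds,
	\end{equation*}
	and so $\nabla P_tu=G$.

	(ii) Write $\Delta_yu=\Delta_y(u-P_tu)+\Delta_yP_tu$. The first term is bounded by $2t\|Au\|_\infty$ because of \eqref{dynkin}, and the second by $M|y|t^{-1/\alpha}\|u\|_\infty$ because of (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
	Set
	\begin{equation}
		\gamma:=\alpha+\delta,\qquad n:=\lfloor\gamma\rfloor+1,\qquad\eps:=\frac{1-2^{\gamma-n}}{3}\in\Big(0,\frac13\Big),\qquad K:=\Big(\frac{nM}{\eps}\Big)^\alpha, \label{parameters}
	\end{equation}
	and choose $r>0$ so small that $Kr^\alpha\leq T$ and $2|\varrho|Kr^\alpha\leq\eps$. We have to bound
	\begin{equation*}
		q(h):=|h|^{-\gamma}\|\Delta_h^nf\|_\infty,\qquad h\neq0.
	\end{equation*}

	Let $0<|h|\leq r$ and $u:=\Delta_h^nf$. Then $u\in\mc{D}(A)$ and $Au=\Delta_h^ng-\varrho u$. From $\Delta_{2h}=(\id+\tau_h)\Delta_h$ we get
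	\begin{equation*}
		2^{-n}\Delta_{2h}^nf=2^{-n}\sum_{j=0}^n\binom nj\tau_{jh}u=u+2^{-n}\sum_{j=0}^n\binom nj\Delta_{jh}u.
	\end{equation*}
	We estimate each $\Delta_{jh}u$ by \eqref{first} with $t:=K|h|^\alpha\leq T$. As $2t|\varrho|\leq\eps$ and $Mn|h|t^{-1/\alpha}=\eps$, the result is
	\begin{equation*}
		\|u\|_\infty\leq2^{-n}\|\Delta_{2h}^nf\|_\infty+2K|h|^\alpha\|\Delta_h^ng\|_\infty+2\eps\|u\|_\infty.
	\end{equation*}
	Here $\|\Delta_h^ng\|_\infty\leq4[g]_\delta|h|^\delta$, because $n-(\lfloor\delta\rfloor+1)\in\{0,1,2\}$. Dividing by $|h|^\gamma$ and using $2^{\gamma-n}=1-3\eps$, we arrive at
	\begin{equation}
		(1-2\eps)\,q(h)\leq(1-3\eps)\,q(2h)+8K[g]_\delta,\qquad0<|h|\leq r. \label{doubling}
	\end{equation}

	Now let
	\begin{equation}
		B:=8K\eps^{-1}[g]_\delta+2^nr^{-\gamma}\|f\|_\infty. \label{bound}
	\end{equation}
	For $|h|>r$ we have $q(h)\leq B$, since $\|\Delta_h^nf\|_\infty\leq2^n\|f\|_\infty$. If $0<|h|\leq r$ and $q(2h)\leq B$, then the right-hand side of \eqref{doubling} is at most $(1-3\eps)B+\eps B$, and so $q(h)\leq B$. By induction on $k\in\N_0$, it follows that $q(h)\leq B$ whenever $|h|>2^{-k}r$. Thus $[f]_\gamma\leq B$, which proves $f\in\mc{C}_b^{\alpha+\delta}(\R^d)$ and \eqref{schauder} with
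	\begin{equation}
		L=\max\big\{8K\eps^{-1},\,1+2^nr^{-\gamma}\big\}. \label{constant}
	\end{equation}

	Finally, let $f\in\mc{D}(A)$ be arbitrary. Since $Af\in C_\infty(\R^d)\subseteq\mc{C}_b^0(\R^d)$, the case $\delta=\varrho=0$ gives $f\in\mc{C}_b^\alpha(\R^d)\cap C_\infty(\R^d)$. For $\alpha>1$ we also need $f\in C_\infty^1(\R^d)$. In this case $s^{-1/\alpha}$ is integrable on $(0,T]$, so Lemma~\ref{landau}(i) allows us to differentiate \eqref{dynkin} under the integral sign:
	\begin{equation*}
		\nabla f=\nabla P_Tf-\int_0^T\nabla P_sAf\,ds.
	\end{equation*}
	By the same lemma and dominated convergence, the right-hand side is continuous and vanishes at infinity.
\end{proof}

\begin{rem} \label{byproducts}
	\begin{enumerate}
		\item Condition \eqref{gradient} was used only to ensure that $\nabla p_t$ is integrable and to bound $|G|=\sup_{|e|=1}|e\cdot G|$. It may therefore be replaced, with no change in $L$, by
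		\begin{equation}
			\sup_{|e|=1}\int_{\R^d}|e\cdot\nabla p_t(x)|\,dx\leq Mt^{-1/\alpha},\qquad0<t\leq T. \label{directional}
		\end{equation}
		\item If $\varrho=0$ and \eqref{directional} holds for all $t>0$, then we may let $r\to\infty$ in \eqref{bound}. This yields the homogeneous estimate $[f]_{\alpha+\delta}\leq8K\eps^{-1}[Af]_\delta$ for $f\in\mc{D}(A)$.
	\end{enumerate}
\end{rem}

\section{Examples} \label{examples}

Many processes satisfying \eqref{gradient} are discussed in \cite[Section 4]{kuehn}. We return to one of these classes, for which \eqref{constant} gives an explicit constant that is the same in every dimension. For dimension-free Schauder estimates obtained by a different method, see \cite{lunardi-roeckner}.

\begin{ex} \label{sbm}
	Let $(S_t)_{t\geq0}$ be a subordinator with $\E e^{-\lambda S_t}=e^{-t\phi(\lambda)}$, where $\phi(\lambda)\geq c\lambda^{\alpha/2}$ for all $\lambda\geq1$ and some $c>0$, $\alpha\in(0,2]$. For the subordinated Brownian motion with exponent $\psi(\xi)=\phi(|\xi|^2)$, the estimate \eqref{schauder} holds with the constant \eqref{constant} corresponding to
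	\begin{equation*}
		T=1,\qquad M=\frac2\pi\big(1+c^{-1/\alpha}\Gamma(1+1/\alpha)\big).
	\end{equation*}
\end{ex}

Condition \eqref{hw} is clear. To check \eqref{directional}, note that
\begin{equation*}
	\E S_t^{-\kappa}=\frac1{\Gamma(\kappa)}\int_0^\infty\lambda^{\kappa-1}e^{-t\phi(\lambda)}\,d\lambda<\infty,\qquad\kappa,t>0.
\end{equation*}
Hence $p_t(x)=\E k_{S_t}(x)$, with $k_s(x):=(4\pi s)^{-d/2}e^{-|x|^2/(4s)}$, may be differentiated under the expectation. For a unit vector $e$ we have $\int|e\cdot\nabla k_s(x)|\,dx=(\pi s)^{-1/2}$, and therefore
\begin{equation}
	\int_{\R^d}|e\cdot\nabla p_t(x)|\,dx\leq\E(\pi S_t)^{-1/2}=\frac2\pi\int_0^\infty e^{-t\phi(\eta^2)}\,d\eta. \label{subordination}
\end{equation}
The last integral is at most $1+\Gamma(1+1/\alpha)(ct)^{-1/\alpha}$, which proves the claim in Example~\ref{sbm}. If $\phi(\lambda)=\lambda^{\alpha/2}$, it equals $\Gamma(1+1/\alpha)t^{-1/\alpha}$ for all $t>0$, and Remark~\ref{byproducts}(ii) gives the following.

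\begin{ex}
	Let $A=-(-\Delta)^{\alpha/2}$ with $\alpha\in(0,2]$, let $\delta\geq0$, and define $n$ and $\eps$ by \eqref{parameters}. In every dimension,
	\begin{equation*}
		[f]_{\alpha+\delta}\leq\frac8\eps\left(\frac{2n\,\Gamma(1+1/\alpha)}{\pi\eps}\right)^\alpha[Af]_\delta,\qquad f\in\mc{D}(A).
	\end{equation*}
\end{ex}

\end{document}
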